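\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[Lipschitz continuity on polyhedral spaces]{A short proof of
Lipschitz continuity for concave functions on polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botero, Burgos Gil and Sombra proved that weakly concave functions on
a balanced polyhedral space are continuous and satisfy uniform
Lipschitz estimates on compact subsets. We obtain both facts from one
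Harnack inequality, proved by following a descending path in a finite
graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonnegative concave function $f$ on the closed unit ball of $\R^n$
satisfies, for $|x|<1$ and $|y|\le1$,
\begin{equation}\label{eq:classical}
 f(y)\le\Big(1+\frac{|y-x|}{1-|x|}\Big)f(x).
\end{equation}
To see this when $f(y)>f(x)$, walk from $y$ to $x$ and continue
straight on to the boundary. The function keeps decreasing at least as
fast as before, and it cannot fall below zero. The local Lipschitz
continuity of concave functions follows from this inequality. In this
article we show that the same argument works on a balanced polyhedral
space.

Convex analysis on these spaces, which include tropical varieties, was
developed by Botero, Burgos Gil and Sombra \cite{BBS}. The largest
class that they consider consists of the \emph{weakly concave}
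functions, for which Jensen's inequality is imposed only on certain
convex combinations derived from the balancing condition. Their main
theorem \cite[Theorems 6.2 and 6.18]{BBS} says that a weakly concave
function $f$ on a balanced open subset $U$ is continuous, and that
\[
 \Lip_{K,d}(f)\le C\,\|f\|_{C^0(U)}
\]
for every compact subset $K\subset U$ with a polyhedral metric $d$,
where $C$ does not depend on $f$. We reprove it, with no additional
hypothesis, as Theorem~\ref{thm:main}. Their results on families of
functions follow as well (Theorem~\ref{thm:families} and
Corollary~\ref{cor:limits}).

The original proof has two stages. Continuity is obtained first, from
the semicontinuity properties of concave functions on polytopes
\cite[Theorem 10.2]{Roc}. The Lipschitz estimate is then proved by
induction over the faces of a complex. This requires the existence of
regular subdivisions and strictly concave functions
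\cite[Theorem 4.34]{BBS}, positive cycles of every dimension, and the
estimate of Boucksom, Favre and Jonsson for the Lipschitz norm of a
concave function on a polytope in terms of boundary derivatives
\cite[Appendix A]{BFJ}.

None of these tools is needed here. Near a given point we fix an
affine map $p$ to $\R^n$ that is injective on each polyhedron. The
preimage of a line with generic direction is a finite graph, on which
$f$ is superharmonic (Lemma~\ref{lem:slopes}). The key point is that
the weights of this graph \emph{do not depend on the line}. Hence a
path that descends into a vertex can always be continued downwards,
keeping at least a fixed fraction of its slope. After a bounded number
of steps it leaves the neighborhood, and we recover
\eqref{eq:classical} up to a constant
(Proposition~\ref{prop:harnack}). Only difference quotients occur, so
continuity does not have to be established beforehand.

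Uniform Lipschitz estimates for plurisubharmonic functions on tropical
varieties have since been given by Botero, Mazzon and Pille-Schneider
\cite[Proposition 3.35]{BMP} and by Amini, Piquerez and Wu
\cite[Theorem A.1]{APW}. Up to a sign and a local potential, their
functions satisfy Jensen's inequality for all polyhedral convex
combinations, which is a stronger hypothesis. Gubler and Rabinoff
prove a maximum principle under the weak hypothesis, for piecewise
smooth functions \cite[\S7]{GR}. For arbitrary weakly concave
functions, the only earlier proof of the theorem known to us is that
of \cite{BBS}.

Several of our ingredients are borrowed. Lemma~\ref{lem:polytope} and
its proof come from \cite[Proposition 5.10]{BBS}, and the idea of
producing curves by multiplying the balancing condition by $n-1$
concave functions appears in \cite[Lemma 6.1]{BBS}. The passage from
polytopes to compact sets and the lower bound for families also follow
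that article, and Lemma~\ref{lem:hoffman} is a case of Hoffman's error
bound \cite{Hof}. The map $p$ is a polyhedral Noether normalization,
and our weights are those of the push-forward of tropical cycles
\cite{AR}. Propagating slope bounds along edges is a familiar device
in potential theory on graphs; compare \cite[Chapter 7]{BR} and
\cite[Appendix A]{APW}. Our contribution is the reduction of the whole
theorem to one such propagation, uniformly in the line. The borrowed
lemmas are proved in full below.

Section~\ref{sec:defs} recalls the definitions. In
Section~\ref{sec:lines} we extract from them the two consequences of
weak concavity that we use, and Section~\ref{sec:cont} contains the
descent argument and the continuity theorems.

\section{Polyhedral spaces and weak concavity}\label{sec:defs}

In this section we recall the notions from \cite{BBS} that enter the
statement of the theorem.

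Throughout, $X$ is a Euclidean polyhedral space of pure dimension $n$
and $U\subset X$ is an open subset. We assume $n\ge1$, since otherwise
$X$ is discrete. Thus $X$ carries a class of \emph{polyhedral
complexes}, any two of which have a common subdivision. Each of them
is a locally finite covering of $X$ by closed convex polyhedra, stable
under taking faces, in which two polyhedra meet in a common face.
There is also a map $\iota$ from $X$ to a Euclidean vector space $N$
that is affine and injective on each polyhedron, though perhaps not
globally injective. For points $x,y$ of the same polyhedron we
abbreviate $\iota(y)-\iota(x)$ to $y-x$. If $\tau$ is a facet of
$\sigma$, we write $\sigma\succ\tau$ and denote by
$v_{\sigma\setminus\tau}\in N$ the unit vector normal to $\tau$ that
points into $\sigma$.

An \emph{affine function} $\ell$ on $X$ is the pullback of an affine
function on $N$, whose linear part we denote by $D\ell$. To \emph{cut}
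a complex by $\ell$ is to replace each polyhedron by its intersections
with $\{\ell\le0\}$, $\{\ell=0\}$ and $\{\ell\ge0\}$.

\begin{defn}
A \emph{Minkowski weight} of dimension $k$ on $U$ is a real function
$c$ on the $k$-dimensional polyhedra of a complex that meet $U$, such
that
\begin{equation}\label{eq:balance}
 \sum_{\sigma\succ\tau}c(\sigma)\,v_{\sigma\setminus\tau}=0
\end{equation}
for each $(k-1)$-dimensional $\tau$ meeting $U$. It is \emph{positive}
if $c\ge0$. We identify it with its pullback to any subdivision, which
gives the weight $c(\sigma)$ to the $k$-dimensional pieces of $\sigma$
and the weight zero to all other polyhedra. If $g$ is a function on
$U$ that is affine on each $\sigma\cap U$, with linear part
$Dg_\sigma$, the \emph{product} $g\cdot c$ is given by
\[
 (g\cdot c)(\tau)=-\sum_{\sigma\succ\tau}
 c(\sigma)\,Dg_\sigma(v_{\sigma\setminus\tau}).
\]
\end{defn}

\begin{rem}
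This is the Euclidean form of the intersection product of \cite{AR}.
The definitions below presuppose that it is compatible with
subdivisions and that $g\cdot c$ is again a Minkowski weight. As we
use the second fact explicitly, we recall the reason. Let $\rho$ be a
$(k-2)$-dimensional polyhedron meeting $U$. Each $k$-dimensional
$\sigma\supset\rho$ has two facets $\tau$ containing $\rho$. They give
two orthonormal bases
$(v_{\sigma\setminus\tau},v_{\tau\setminus\rho})$ of the same plane,
with opposite orientations, so the tensor
$\sum_\tau v_{\sigma\setminus\tau}\otimes v_{\tau\setminus\rho}$ is
symmetric. Therefore
\[
 \sum_{\sigma\succ\tau\succ\rho}c(\sigma)\,
 Dg_\sigma(v_{\sigma\setminus\tau})\,v_{\tau\setminus\rho}
 =\sum_{\tau\succ\rho}Dg_\tau(v_{\tau\setminus\rho})
 \sum_{\sigma\succ\tau}c(\sigma)\,v_{\sigma\setminus\tau}=0.
\]
\end{rem}

From now on $U$ is \emph{balanced}, that is, equipped with an
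$n$-dimensional Minkowski weight $b$ whose values are all strictly
positive.

\begin{defn}
A piecewise affine function on $U$ is \emph{concave} if its product
with any positive Minkowski weight on an open subset of $U$ is
positive. A $k$-dimensional Minkowski weight on $U$ is
\emph{$b$-positive} if it is a linear combination, with positive
coefficients, of products $g_1\cdots g_{n-k}\cdot b$ in which the
$g_i$ are concave piecewise affine functions.
\end{defn}

\begin{defn}\label{def:weak}
Let $\tau$ be a $(k-1)$-dimensional polyhedron of a complex on $X$,
and let $\sigma_i$, $i\in I$, be the polyhedra with
$\sigma_i\succ\tau$. Suppose that they are contained in $U$. A
\emph{balanced convex combination} $(x,(x_i),(\nu_i))$ consists of
points $x\in\tau$, $x_i\in\sigma_i$ and numbers $\nu_i\ge0$ such that
\[
 \sum_i\nu_i=1,\qquad \sum_i\nu_i\,(x_i-x)=0,\qquad
 \nu_i\,d(x_i,\tau)=c(\sigma_i)\quad(i\in I)
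\]
for some $b$-positive Minkowski weight $c$ on this complex. Here
$d(x_i,\tau)$ is the distance from $\iota(x_i)$ to the affine span of
$\iota(\tau)$. A function $f\colon U\to\R$ is \emph{weakly concave} if
$f(x)\ge\sum_i\nu_if(x_i)$ for every balanced convex combination.
\end{defn}

Note that weak concavity is unaffected by adding a constant.

\begin{defn}
A \emph{polyhedral metric} on a compact subset $K\subset X$ is one of
the form $d(x,y)=\|\phi(x)-\phi(y)\|$, where $\phi$ is an injective
piecewise affine map from a polyhedral subspace $X_0\supset K$ of $X$
to a Euclidean space. We denote by $\Lip_{K,d}(f)$ the Lipschitz
constant of $f|_K$ for this metric, and by $\|f\|_{C^0(V)}$ the
supremum of $|f|$ on a subset $V$.
\end{defn}

\section{Weakly concave functions along lines}\label{sec:lines}

In this section we fix a point $o\in U$ and study a weakly concave
function $f$ near it. We begin with some choices, none of which
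depends on $f$.

Take a complex $\Pi$ on which $b$ is defined. After cutting it by the
equations of the facets of a small cube centered at $\iota(o)$, we may
assume that the polyhedra containing $o$ are polytopes contained in
$U$. Let $\Sigma$ be the finite set of those of dimension $n$, and let
$S$ be their union.

Choose a map $p\colon X\to\R^n$ with affine components such that
$p(o)=0$ and $p$ is injective on each $\sigma\in\Sigma$. A generic
linear part will do. The union $Y$ of the polyhedra that do not
contain $o$ is closed, and $p$ has no zero on the compact set
$S\cap Y$. We rescale $p$ so that $|p|\ge1$ on that set. For
$0<r\le1$,
\[
 B_r=\{x\in S: |p(x)|<r\}=\{x\in X\setminus Y: |p(x)|<r\}
\]
is then an open neighborhood of $o$, and every polyhedron of $\Pi$
meeting it contains $o$. Finally, for $\sigma\in\Sigma$ set
\[
 w_\sigma=b(\sigma)\,|\det(Dp|_\sigma)|>0,
\]
the determinant being computed in orthonormal bases.

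\begin{lem}\label{lem:polytope}
On each $\sigma\in\Sigma$, the function $f$ is concave in the usual
sense. In particular, it is bounded below on $S$ by its minimum over
the vertices of these polytopes.
\end{lem}

\begin{proof}
Let $z=(1-t)x+ty$ with $x\ne y$ in $\sigma$ and $0<t<1$. Cut $\Pi$ by
an affine function $\ell$ with $\ell(x)<\ell(z)=0<\ell(y)$. The
polytope $\tau=\sigma\cap\{\ell=0\}$ has dimension $n-1$ and meets
$\relint(\sigma)$. So it is a facet only of the two halves of
$\sigma$, both of weight $b(\sigma)$. As
$(1-t)\,d(x,\tau)=t\,d(y,\tau)>0$, the combination $(z,(x,y),(1-t,t))$
is balanced, with $c$ a positive multiple of $b$.
\end{proof}

\begin{defn}
An affine line $L\subset\R^n$ is \emph{generic} if its direction is
not parallel to any facet of the polytopes $p(\sigma)$,
$\sigma\in\Sigma$. Its \emph{chords} are the nonempty sets
$\sigma\cap p^{-1}(L)$, $\sigma\in\Sigma$, which are segments or
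points. A \emph{branch} at a point $x\in B_1\cap p^{-1}(L)$ is the
segment joining $x$ to an endpoint $x'\ne x$ of a chord through $x$.
We call $x'$ its \emph{far end}.
\end{defn}

Only the direction of $L$ is restricted, so $x$ may lie in a face of
any dimension. A branch $e\subset\sigma$ cannot lie in a facet of
$\sigma$, and hence $\relint(e)\subset\relint(\sigma)$. Thus $e$
determines $\sigma$, and we set $w_e=w_\sigma$. Each $\sigma$ contains
at most two branches at $x$.

For distinct points $x,y$ of a polytope of $\Sigma$, the \emph{slope}
of $f$ from $x$ to $y$ is
\[
 s(x,y)=\frac{f(y)-f(x)}{|p(y)-p(x)|}=-s(y,x).
\]

\begin{lem}\label{lem:slopes}
Let $L$ be a generic line and $x\in B_1\cap p^{-1}(L)$. On each branch
$e$ at $x$, choose any point $x_e\ne x$. Then
\[
 \sum_e w_e\,s(x,x_e)\le0.
\]
\end{lem}

\begin{proof}
We may assume that there is at least one branch. Let
$\ell_1,\dots,\ell_n$ be the coordinates of $p-p(x)$ in an orthonormal
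basis whose last vector is parallel to $L$, and let $\Pi'$ be obtained
by cutting $\Pi$ by all of them. Put $Z_0=X$ and
$Z_j=\{\ell_1=\dots=\ell_j=0\}$. Then $x$ is a vertex of $\Pi'$. The
edges of $\Pi'$ at $x$ lie in $S\subset U$, and the branches are
exactly those contained in $Z_{n-1}=p^{-1}(L)$.

Set $g_j=\min(0,\ell_j)$. For a Minkowski weight $c$ on an open subset
of $U$, defined on $\Pi'$ or on a subdivision of it, we have
\begin{equation}\label{eq:cut}
 (g_j\cdot c)(\tau)=
 \begin{cases}
  \sum_{\rho\succ\tau}c(\rho)
  \max\big(0,-D\ell_j(v_{\rho\setminus\tau})\big)
  &\text{if }\ell_j|_\tau=0,\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
The first case is the definition of the product. In the second, $g_j$
equals the same affine function, $0$ or $\ell_j$, on all
$\rho\succ\tau$, and \eqref{eq:balance} applies. By \eqref{eq:cut} the
functions $g_j$ are concave, and the weights $c_0=b$ and
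$c_j=g_j\cdot c_{j-1}$ are $b$-positive, with $c_j$ supported on
$Z_j$.

To compute them, fix $\sigma\in\Sigma$. The Gram--Schmidt process
gives an orthonormal basis $u_1,\dots,u_n$ of the vectors parallel to
$\sigma$ such that $D\ell_i(u_j)=0$ for $i<j$ and
$a_j:=D\ell_j(u_j)>0$. Hence $w_\sigma=b(\sigma)\,a_1\cdots a_n$. On
$\relint(\sigma)$, the complex $\Pi'$ is the decomposition into
orthants for the coordinates $\ell_i$. So if $\tau\in\Pi'$ has
dimension $n-j$, lies in $Z_j$ and meets $\relint(\sigma)$, with
$j\ge1$, then there is exactly one $\rho\succ\tau$ contained in
$Z_{j-1}\cap\{\ell_j\le0\}$, and $v_{\rho\setminus\tau}=-u_j$. Formula
\eqref{eq:cut} and induction on $j$ give
\[
 c_j(\tau)=a_j\,c_{j-1}(\rho)=b(\sigma)\,a_1\cdots a_j.
\]
A branch $e\subset\sigma$ is parallel to $u_n$, so
$|p(x_e)-p(x)|=a_n\|x_e-x\|$ and
\[
 \mu_e:=\frac{c_{n-1}(e)}{\|x_e-x\|}=\frac{w_e}{|p(x_e)-p(x)|}.
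\]

The remaining edges $e$ at $x$ have $c_{n-1}(e)=0$. For these take
$\mu_e=0$ and any $x_e\in e$. Condition \eqref{eq:balance} for
$c_{n-1}$ at $x$ now reads $\sum_e\mu_e(x_e-x)=0$. With
$\mu=\sum_e\mu_e>0$, the combination $(x,(x_e),(\mu_e/\mu))$ is
therefore balanced, for $\tau=\{x\}$ and $c=c_{n-1}/\mu$. Weak
concavity gives $\sum_e\mu_e(f(x_e)-f(x))\le0$, as claimed.
\end{proof}

\section{Continuity properties}\label{sec:cont}

In this section we prove the analogue of \eqref{eq:classical} and
deduce the continuity theorems from it. We keep the objects attached
to a point $o\in U$ in Section~\ref{sec:lines}, and set
\[
 m=\#\Sigma,\qquad
 \theta=\frac{\min_{\sigma\in\Sigma}w_\sigma}
 {2\sum_{\sigma\in\Sigma}w_\sigma},\qquad A=\theta^{-2m}.
\]

\begin{prop}\label{prop:harnack}
Let $f$ be a weakly concave function on $U$ that is nonnegative on
$S$. For $\sigma\in\Sigma$, $x\in\sigma\cap B_1$ and $y\in\sigma$,
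\begin{equation}\label{eq:harnack}
 f(y)\le\Big(1+A\,\frac{|p(y)-p(x)|}{1-|p(x)|}\Big)f(x).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $f(y)>f(x)$. Suppose first that the line through
$p(x)$ and $p(y)$ is generic. We construct a descending path along its
chords, starting with $x_{-1}=y$ and $x_0=x$.

Assume that $x_{k-1}$ and $x_k$ lie on a common chord, that
$s_k:=s(x_k,x_{k-1})>0$, and that $x_k\in B_1$. Apply
Lemma~\ref{lem:slopes} at $x_k$, choosing $x_{k-1}$ on the branch that
contains it and the far end on every other branch. The first branch
contributes at least $s_k\min_\sigma w_\sigma$ to the sum, and the
others have total weight less than $2\sum_\sigma w_\sigma$. So one of
their far ends, which we take as $x_{k+1}$, satisfies
$s(x_k,x_{k+1})\le-\theta s_k$. In other words,
\[
 s_{k+1}\ge\theta\,s_k>0.
\]

Since $f$ decreases strictly at each step, $x_1,x_2,\dots$ are
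distinct endpoints of chords, of which there are at most $2m$. The
path therefore reaches a point $x_r\in S\setminus B_1$ with
$r\le2m$. As $f(x_r)\ge0$ and $|p(x_r)|\ge1$, we get
\[
 f(x)\ge f(x_0)-f(x_r)=\sum_{k=1}^r s_k\,|p(x_k)-p(x_{k-1})|
 \ge\theta^{2m}\,s(x,y)\,(1-|p(x)|),
\]
which is \eqref{eq:harnack}.

In general, denote by $H(x,y)$ the factor in parentheses in
\eqref{eq:harnack}. For $z\in\sigma\cap B_1$ outside finitely many
hyperplanes, the lines joining $p(z)$ to $p(x)$ and to $p(y)$ are both
generic. Hence $f(y)\le H(z,y)f(z)\le H(z,y)H(x,z)f(x)$. When $z$
tends to $x$, the product $H(z,y)H(x,z)$ tends to $H(x,y)$.
\end{proof}

To compare points of different polytopes we use the following standard
fact.

\begin{lem}\label{lem:hoffman}
If two polytopes $P,P'\subset\R^q$ meet, there is a constant $C$ such
that $\dist(x,P\cap P')\le C\,\|x-y\|$ for all $x\in P$ and $y\in P'$.
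\end{lem}

\begin{proof}
We may use the norm $\|x-y\|_1$ on the right. The hyperplanes
$x_i=y_i$ cut $P\times P'$ into finitely many polytopes on which this
norm is affine. The left-hand side is convex, so it suffices to check
the inequality at their vertices. There it holds for large $C$,
because the left-hand side vanishes when $x=y$.
\end{proof}

\begin{thm}[Botero--Burgos Gil--Sombra]\label{thm:main}
Every weakly concave function on $U$ is continuous. Given a compact
subset $K\subset U$ with a polyhedral metric $d$, there are a compact
subset $K'\subset U$ and a constant $C>0$ such that every weakly
concave function $f$ on $U$ satisfies
\[
 \Lip_{K,d}(f)\le C\,\|f\|_{C^0(K')}\le C\,\|f\|_{C^0(U)}.
\]
In particular, $f$ is Lipschitz continuous on $K$.
\end{thm}

\begin{proof}
Fix $o\in U$. By Lemma~\ref{lem:polytope}, we can apply
Proposition~\ref{prop:harnack} to $f-\inf_Sf$. Taking $x=o$ shows that
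$f$ is bounded on $S$. For $\sigma\in\Sigma$ and
$x,y\in\sigma\cap B_{1/2}$, it gives
\begin{equation}\label{eq:local}
 |f(y)-f(x)|\le4A\,\|f\|_{C^0(S)}\,|p(y)-p(x)|.
\end{equation}
Every $\sigma\in\Sigma$ contains $o$, so $f$ is continuous at $o$.

For a small cube $Q$ centered at $0\in\R^n$, the polytopes
$\sigma\cap p^{-1}(Q)$, $\sigma\in\Sigma$, lie in $B_{1/2}$ and cover
a neighborhood of $o$. Cover $K$ by the polytopes arising in this way
from finitely many points $o$, and let $K'$ be the union of the
corresponding sets $S$. Let $\phi\colon X_0\to\R^q$ be the map that
defines $d$. Intersecting with the finitely many polyhedra of $X_0$
that meet $K$ and subdividing, we obtain a finite covering of $K$ by
polytopes in $K'\cap X_0$, on each of which $\phi$ and the relevant
map $p$ are affine and injective. By \eqref{eq:local}, on each of them
$f$ is Lipschitz for $d$ with constant $C_1M$, where
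$M=\|f\|_{C^0(K')}$ and $C_1$ does not depend on $f$.

Let $P,P'$ be two of these polytopes, $x\in P$ and $y\in P'$. If they
are disjoint, then $d(P,P')>0$ and
$|f(x)-f(y)|\le2M\,d(x,y)/d(P,P')$. Otherwise,
Lemma~\ref{lem:hoffman} applied to $\phi(P)$ and $\phi(P')$ gives
$z\in P\cap P'$ with $d(x,z)\le C_2\,d(x,y)$, where $C_2$ depends only
on the pair of polytopes. Then
\[
 |f(x)-f(y)|\le C_1M\,\big(d(x,z)+d(z,y)\big)
 \le C_1(1+2C_2)\,M\,d(x,y).
\]
There are finitely many pairs $P,P'$, so the theorem follows.
\end{proof}

We finish by deriving \cite[Theorems 6.23--6.25 and
Proposition 6.8]{BBS} from the same estimates.

\begin{thm}\label{thm:families}
Let $(f_i)_{i\in I}$ be a family of weakly concave functions on $U$.
Suppose that $\inf_if_i>-\infty$ at each point of a dense subset $E'$,
and that $\sup_if_i<+\infty$ at each point of a dense subset $E''$.
Then the family is equicontinuous, and on each compact subset of $U$
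it is uniformly bounded and equi-Lipschitz.
\end{thm}

\begin{proof}
Set $h=\inf_if_i$ and fix $o\in U$. For $\sigma\in\Sigma$, each point
of $\relint(\sigma)$ is in the convex hull of finitely many points of
$E'\cap\sigma$, so $h>-\infty$ there by Lemma~\ref{lem:polytope}. Take
a generic line through $0$ and another point of some $p(\sigma)$. It
has at least one branch at $o$, and the midpoints $x_e$ of these
branches lie in the relative interiors of polytopes of $\Sigma$.
Lemma~\ref{lem:slopes} gives $f_i(o)\ge\min_ef_i(x_e)$, whence
$h(o)>-\infty$.

As $o$ was arbitrary, $h$ is finite on $U$. Lemma~\ref{lem:polytope}
now gives a number $a$ with $f_i\ge a$ on $S$ for all $i$. Choose
$x\in E''\cap B_1$. Applying \eqref{eq:harnack} to $f_i-a$, first for
the pair $(x,o)$ and then for the pairs $(o,y)$ with $y\in S$, bounds
the family above on $S$. So the family is uniformly bounded near each
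point, and hence on each compact subset. The other assertions follow
from \eqref{eq:local} and Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:limits}
The following statements hold.
\begin{enumerate}
\item If a sequence of weakly concave functions on $U$ has a finite
limit at each point of a dense subset, then it converges uniformly on
compact subsets to a weakly concave function.
\item Let $T$ be a locally compact space. A function
$f\colon U\times T\to\R$ that is weakly concave in the first variable
and continuous in the second is continuous.
\item If $U$ is connected, a weakly concave function on $U$ that
attains its infimum is constant.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The sequence is equicontinuous by Theorem~\ref{thm:families}.
Since it converges on a dense subset, it is uniformly Cauchy on
compact subsets. The inequalities of Definition~\ref{def:weak} pass to
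the limit.

(2) Let $T_0$ be a compact neighborhood of $t_0\in T$. The functions
$f(\cdot,t)$, $t\in T_0$, are pointwise bounded and thus
equicontinuous. Hence both $f(x,t)-f(x_0,t)$ and $f(x_0,t)-f(x_0,t_0)$
tend to zero as $(x,t)\to(x_0,t_0)$.

(3) Normalize the infimum to be zero. If $f(o)=0$, then $f$ vanishes
on $S$ by \eqref{eq:harnack}. So the zero set of $f$ is open, as well
as closed and nonempty.
\end{proof}

\end{document}
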